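\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Li}{L^{\infty}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\hfill$\square$\medskip}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\begin{document}

\title{No Free Lunch for Time Consistent\\ Bid-Ask Pricing without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Bion-Nadal proved that a convex time consistent pricing procedure, continuous from below, has No Static Free Lunch exactly when one equivalent probability measure prices every claim inside its bid-ask spread at all times. We remove both convexity and continuity from this theorem. This is possible if and only if no atom of $\F_{t-}$ is split at time $t$, a condition met by Brownian and L\'evy filtrations. For an arbitrary filtration we find the exact number of simultaneous positions which a No Free Lunch condition must allow: it is the largest number of pieces into which an atom is split. We then replace weak* limits by almost sure limits of bounded sequences. For procedures continuous from below, the exact number becomes the martingale dimension of the filtration plus one.

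\section*{Introduction}

The fundamental theorem of asset pricing was first proved for linear prices, by Harrison and Kreps \cite{HK} and Kreps \cite{Kr}. Jouini and Kallal \cite{JK} extended it to sublinear prices, which account for bid-ask spreads. Bion-Nadal \cite{BN} passed to convex prices, which also account for liquidity risk. Her Theorem 2.1 concerns a convex time consistent pricing procedure which is continuous from below. It asserts the equivalence of four conditions: No Multiperiod Free Lunch, No Static Free Lunch, the existence of an equivalent probability measure with zero minimal penalty, and the existence of an equivalent probability measure whose conditional expectations lie between the bid and the ask. Other fundamental theorems for convex markets are due to Pennanen \cite{Pe}, Arai and Fukasawa \cite{AF} and Arai \cite{Ar}.

Convexity excludes capped fees and volume discounts, and several theories do without it. Jouini, Kallal and Napp \cite{JKN} treat fixed costs, and L\'epinette and Tran \cite{LT} treat non convex markets in discrete time. Static non convex pricing rules are studied by Bastianello, Chateauneuf and Cornet \cite{BCC}, Cornet \cite{Co}, and Cornet and Pint\'er \cite{CP}. There a linear price below the ask is obtained by ruling out arbitrages made of any number of separate trades. This restores convexity by hypothesis. The same happens with the multiperiod condition of \cite{BN}, so three of the four conditions above are easily seen to be equivalent without convexity. The static condition is different. It involves a single order, the corresponding cone is not convex, and the Hahn-Banach theorem does not apply to it.

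In this paper we show that time consistency supplies the missing convexity. Our main result, Theorem \ref{main}, gives the equivalence of all four conditions with no convexity and no continuity, provided that no atom of $\F_{t-}$ is split at time $t$. If atoms are split into at most $b$ pieces, it is enough to exclude free lunches which use $b$ positions at a time. The proof applies the Shapley-Folkman argument, familiar from the work of Starr \cite{St} on large economies, with small cells of $\Omega\times[0,\infty]$ in the role of the agents.

A weak* limit may come from rapid oscillations, so it is natural to ask for a theorem based on almost sure limits with bounded risk. For frictionless markets such theorems were proved by Delbaen \cite{De} and Schachermayer \cite{Sc}. Theorem \ref{bounded} gives one for every time consistent procedure continuous from below. It uses $d+1$ positions, where $d$ is the martingale dimension of the filtration, a local form of the multiplicity of Davis and Varaiya \cite{DV}. Duffie and Huang \cite{DH} met the same number in a different problem, as the number of securities which complete a market.

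Section \ref{optimal} shows that the numbers $b$ and $d+1$ are optimal on every filtration. In particular the condition on atoms is necessary for the removal of convexity.

\section{Bid-Ask Dynamic Pricing without Convexity}

\subsection{The economic model}

We fix a filtered space $(\Omega,\F_\infty,(\F_t),P)$ satisfying the usual conditions, with $\F_0$ trivial. Prices are discounted, and a claim is an element of $\Li=\Li(\F_\infty)$. Stopping times take values in $[0,\infty]$. For $0<t\le\infty$ we write $\F_{t-}=\sigma(\bigcup_{s<t}\F_s)$.

Processes are indexed by the compact interval $[0,\infty]$, identified with $[0,1]$ by an increasing bijection. Thus a semimartingale has a left limit, and possibly a jump, at $\infty$, and a localizing sequence satisfies $P(\tau_n<\infty)\to0$. Stochastic integrals $H\cdot S$ start from $0$.

\begin{definition}
A time consistent pricing procedure, or briefly a procedure, is a family of maps $\Pi_\sigma:\Li\to\Li(\F_\sigma)$, indexed by the stopping times, with the following properties:
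\begin{enumerate}
\item monotonicity: $X\le Y$ implies $\Pi_\sigma(X)\le\Pi_\sigma(Y)$;
\item translation invariance: $\Pi_\sigma(X+Z)=\Pi_\sigma(X)+Z$ for $Z\in\Li(\F_\sigma)$;
\item normalization: $\Pi_\sigma(0)=0$;
\item time consistency: $\Pi_\nu(\Pi_\sigma(X))=\Pi_\nu(X)$ for $\nu\le\sigma$.
\end{enumerate}
The ask price of $X$ is $\Pi_\sigma(X)$ and its bid price is $-\Pi_\sigma(-X)$.
\end{definition}

The procedure is \emph{continuous from below} if $X_n\uparrow X$ implies $\Pi_\sigma(X_n)\uparrow\Pi_\sigma(X)$. Continuity from above is defined likewise. The procedure is \emph{star-shaped} \cite{CC} if $\Pi_\sigma(\lambda X)\le\lambda\Pi_\sigma(X)$ for $0\le\lambda\le1$. A TCPP in the sense of \cite{BN} is a convex procedure continuous from below, the map $\Pi_{\sigma,\tau}$ of \cite{BN} being the restriction of $\Pi_\sigma$ to $\Li(\F_\tau)$.

For $s<t$ we put
$$\A_{s,t}=\{X\in\Li(\F_t):\Pi_s(X)\le0\},\qquad \A=\A_{0,\infty}.$$
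The minimal penalty of $Q\ll P$ is $\alpha^m(Q)=\sup_{X\in\Li}(E_Q(X)-\Pi_0(X))\ge0$. We collect some standard consequences of the axioms.

\begin{lemma}\label{basic}
a) $\Pi_\sigma$ is $1$-Lipschitz for the norm of $\Li$. If $X=Y$ on $B\in\F_\sigma$, then $\Pi_\sigma(X)=\Pi_\sigma(Y)$ on $B$. Moreover $\Pi_\sigma(X)=\Pi_\tau(X)$ on $\{\sigma=\tau\}$.\\
b) The set $\A_{s,t}$ contains $\Pi_t(X)-\Pi_s(X)$ for every $X$, is contained in $\A$, and is stable under pasting along finite $\F_s$-partitions. Moreover $\A_{s,t}+\A_{t,u}\subset\A_{s,u}$.\\
c) If $\Pi$ is continuous from below and a bounded sequence $X_n$ tends a.s. to $X$, then $\Pi_\sigma(X)\le\liminf\Pi_\sigma(X_n)$.
\end{lemma}

\begin{proof}
The first two assertions of a) follow from properties 1 and 2, since $X=Y$ on $B$ gives $|X-Y|\le\|X-Y\|_\infty1_{B^c}$. Let $\nu=\sigma\wedge\tau$ and $B=\{\sigma\le\tau\}\in\F_\nu$. The variable $1_B\Pi_\sigma(X)$ is $\F_\nu$-measurable, so on $B$ we have $\Pi_\nu(X)=\Pi_\nu(1_B\Pi_\sigma(X))=\Pi_\sigma(X)$. Exchanging $\sigma$ and $\tau$ completes a). Part b) follows from a) and the axioms. For c), use $\inf_{m\ge n}X_m\uparrow X$.
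\end{proof}

\subsection{Two invariants of the filtration}

\begin{definition}
The splitting number $b$ is the least $k\in\{1,2,\dots,\infty\}$ such that, for every $t\in\,]0,\infty]$, each atom of $\F_{t-}$ contains at most $k$ disjoint non null events of $\F_t$.
\end{definition}

\begin{definition}
The martingale dimension $d$ is the supremum of the integers $k\ge0$ for which there are $k$ strongly orthogonal square integrable martingales, null at $0$, with the same non zero predictable bracket.
\end{definition}

We have $b=1$ if $\F_{t-}=\F_t$ for every deterministic $t\le\infty$, as for the filtration generated by a L\'evy process. We also have $b=1$ if $\F_t$ is atomless for every $t>0$. The filtration of an $n$-dimensional Brownian motion has $d=n$. A tree whose largest node has $n$ branches has $b=n$ and $d=n-1$.

\section{No Free Lunch without Convexity}

We first recall the two notions of \cite{BN}. A bar denotes the closure for the weak* topology $\sigma(\Li,L^1)$.

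\begin{definition}
Let $\C=\{\lambda X:\lambda\ge0,\ X\in\A\}$. Let $\K$ be the set of non negative multiples of the claims $X_0+\sum_{i=1}^n(Z_i-Y_i)$, where $X_0\in\A$ and $\Pi_{\tau_i}(Z_i)\le-\Pi_{\tau_i}(-Y_i)$ for some stopping times $0\le\tau_1\le\dots\le\tau_n<\infty$. The procedure has No Static Free Lunch if $\overline\C\cap\Li_+=\{0\}$, and No Multiperiod Free Lunch if $\overline\K\cap\Li_+=\{0\}$.
\end{definition}

The set $\K$ allows any number of simultaneous orders. We now limit this number. As in $\C$ and $\K$, the net payoff of an order may be rescaled.

\begin{definition}
For an integer $k\ge1$, let $\K_k$ be the set of $Y\in\Li$ such that
\begin{equation}\label{Kk}
Y\le\sum_{i=0}^{n-1}\sum_{j=1}^kH_i^jX_i^j,\qquad H_i^j\in\Li_+(\F_{t_i}),\quad X_i^j\in\A_{t_i,t_{i+1}},
\end{equation}
for some deterministic dates $0=t_0<\dots<t_n=\infty$. The procedure has No Free Lunch with $k$ positions if $\overline{\K_k}\cap\Li_+=\{0\}$.
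\end{definition}

Let $\D$ be the weak* closed convex cone generated by $\A$. Then
\begin{equation}\label{incl}
\C\subset\K_1\subset\K_2\subset\dots\subset\D=\overline\K.
\end{equation}
Indeed $\K_k\subset\D$ follows from Lemma \ref{basic} b), after uniform approximation of the weights $H_i^j$ by simple functions. Next, $Z_i-Y_i$ is the sum of $Z_i-\Pi_{\tau_i}(Z_i)$ and $\Pi_{\tau_i}(Z_i)-Y_i$, which both belong to $\A$, so $\K\subset\D$. Finally the choice $\tau_i=0$, $Y_i=0$ shows that $\K$ contains all combinations of elements of $\A$ with non negative rational coefficients.

If $\Pi$ is star-shaped, Lemma \ref{basic} shows that $\A_{s,t}$ is stable under multiplication by $\F_s$-measurable functions with values in $[0,1]$. In that case
\begin{equation}\label{star}
\K_k=\C+\dots+\C\quad(k\text{ terms}),
\end{equation}
so all the orders can be placed at time $0$. If $\Pi$ is convex, then $\K_k=\C$.

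We shall use the following fact of linear programming three times.
\begin{quote}
(LP) On a non empty compact subset of $\R^m_+$ defined by $j$ linear equations, a linear function attains its maximum at a vertex, and a vertex has at most $j$ non zero coordinates.
\end{quote}

The next proposition is the key to the main theorem.

\begin{proposition}\label{convex}
Let $\Pi$ be a procedure and $k\ge b$ an integer. Then the convex hull of $\A$ is contained in $\overline{\K_k}$. If $b=1$, it is contained in $\overline\A$.
\end{proposition}

\begin{proof}
Let $X^1,\dots,X^m\in\A$ be bounded by $c$. Let $\Sigma$ be the unit simplex of $\R^m$, let $p\in\Sigma$, and put $X=\sum_lp_lX^l$. Fix an integrable $\R^r$-valued variable $g$ and $\delta>0$. It is enough to find $Y\in\K_k$, with $Y\in\A$ if $k=1$, such that
\begin{equation}\label{goal}
|E(g(X-Y))|\le8cr\delta.
\end{equation}

- First step, construction of cells. Put $G_t=E(g|\F_t)$. Call a triple $(s,t,B)$, with $s<t$ and $B\in\F_s$, a \emph{cell} if there is an $\F_t$-measurable variable $\Gamma$, taking at most $k$ values in $\R^r$, such that
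\begin{equation}\label{cell}
E(1_B|G_t-\Gamma|)<\delta.
\end{equation}
Call $]s,t]$ \emph{good} if $\Omega$ has a finite partition into sets $B$ for which $(s,t,B)$ is a cell.

For fixed $s<\infty$, the interval $]s,t]$ is good when $t$ is close enough to $s$. To see this, approximate $G_s$ within $\delta/2$ in $L^1$ by a simple $\F_s$-measurable function. Take its level sets as the sets $B$ and its values as constants $\Gamma$, and use the right continuity of $G$ in $L^1$.

For fixed $t>0$, the interval $]s,t]$ is good when $s$ is close enough to $t$. Indeed $\Omega$ has a finite $\F_{t-}$-partition into sets $B$, each of which is an atom of $\F_{t-}$ or satisfies $E(1_B|G_t|)<\delta$. On an atom, $G_t$ takes at most $k$ values. So each $B$ satisfies (\ref{cell}) for some $\Gamma$. The algebra $\bigcup_{s<t}\F_s$ generates $\F_{t-}$, so this partition can be approximated in probability by an $\F_s$-partition with $s<t$. The strict inequalities (\ref{cell}) persist, and the new partition serves for all later $s<t$.

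Let $u$ be the supremum of the $t$ for which $]0,t]$ can be cut into finitely many good intervals. The first property gives $u>0$, the second shows that the supremum is attained, and the first then gives $u=\infty$. We fix such a subdivision of $]0,\infty]$ and the corresponding finite family of cells, with $P(B)>0$ for each.

For a cell $\gamma=(s,t,B)$ of this family and $q\in\Sigma$, put
$$\xi_\gamma(q)=\sum_lq_l1_B\big(\Pi_t(X^l)-\Pi_s(X^l)\big).$$
Then $|\xi_\gamma(q)|\le2c$, and $X=x+\sum_\gamma\xi_\gamma(p)$ with $x=\sum_lp_l\Pi_0(X^l)\le0$.

- Second step, reduction to $r$ cells. Let $N$ be the number of cells. The families $(q_\gamma)\in\Sigma^N$ such that
$$\sum_\gamma E(g\,\xi_\gamma(q_\gamma))=\sum_\gamma E(g\,\xi_\gamma(p))$$
form a non empty compact subset of $\R_+^{mN}$ defined by $N+r$ equations. By (LP), one of them has at most $N+r$ non zero coordinates. Each $q_\gamma$ has at least one. Hence $q_\gamma$ is a vertex of $\Sigma$ except for at most $r$ cells. When it is a vertex, we put $\eta_\gamma=\xi_\gamma(q_\gamma)$.

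- Third step, the remaining cells. Let $\gamma=(s,t,B)$ be one of them. Let $B_1,\dots,B_j$, with $j\le k$, be the non null level sets of $\Gamma$ in $B$. Maximize $E(1_{B_j}\xi_\gamma(q))$ over the $q\in\Sigma$ such that
$$E(1_{B_i}\xi_\gamma(q))=E(1_{B_i}\xi_\gamma(q_\gamma))\quad\text{for }i<j.$$
Together with $\sum q_l=1$, these are $j$ equations. So there is a maximizer $q'$ with at most $k$ non zero coordinates. Since $q_\gamma$ is feasible, there is $a\in[0,4c]$ such that $\eta_\gamma=\xi_\gamma(q')-a1_{B_j}$ has the same integral as $\xi_\gamma(q_\gamma)$ on every $B_i$.

The difference $\zeta=\xi_\gamma(q_\gamma)-\eta_\gamma$ is $\F_t$-measurable, vanishes outside $B$, is bounded by $8c$, and satisfies $E(\Gamma\zeta)=0$. Therefore
$$|E(g\zeta)|=|E((G_t-\Gamma)\zeta)|\le8c\delta.$$

Thus $Y=x+\sum_\gamma\eta_\gamma$ satisfies (\ref{goal}). On each cell at most $k$ of the claims $X^l$ are used, so pasting gives $Y\in\K_k$. If $k=1$, each cell uses one claim with weight $1$, and Lemma \ref{basic} b) and monotonicity give $Y\in\A$.
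\end{proof}

\begin{theorem}\label{main}
Let $\Pi$ be a procedure, not assumed convex or continuous. Consider the following conditions:\\
i) $\Pi$ has No Multiperiod Free Lunch.\\
ii) $\Pi$ has No Static Free Lunch.\\
iii) There is a probability measure $R\sim P$ with $\alpha^m(R)=0$.\\
iv) There is a probability measure $R\sim P$ such that, for all stopping times $\sigma$ and all $X\in\Li$,
$$-\Pi_\sigma(-X)\le E_R(X|\F_\sigma)\le\Pi_\sigma(X).$$
If $b=1$, or if $\Pi_0$ is convex, the four conditions are equivalent. On any filtration i), iii) and iv) are equivalent, and for every integer $k\ge b$ they are equivalent to No Free Lunch with $k$ positions.
\end{theorem}

\begin{proof}
- {\it i)} implies {\it iii)}: We argue as in \cite{BN}. By (\ref{incl}), the weak* closed convex cone $\D$ meets $\Li_+$ only at $0$. It contains $-\Li_+$. For such a cone, the Kreps-Yan theorem \cite[Theorem 5.2.2]{DSb} gives $R\sim P$ with $E_R\le0$ on $\D$. Apply this to $X-\Pi_0(X)\in\A$.

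- {\it iii)} implies {\it iv)}: For $B\in\F_\sigma$, the claim $Y=1_B(X-\Pi_\sigma(X))$ satisfies $\Pi_\sigma(Y)=0$. So $E_R(Y)\le\Pi_0(Y)=0$. This gives the upper bound. The lower bound is the upper bound for $-X$.

- {\it iv)} implies all the No Free Lunch conditions: We have $E_R\le0$ on $\A$, hence on $\D$. We conclude by (\ref{incl}).

- The remaining implications: If $k\ge b$, Proposition \ref{convex} shows that the closed cone $\overline{\K_k}$ contains the convex hull of $\A$. So $\overline{\K_k}=\D=\overline\K$. In the same way $\overline\C=\overline\K$ if $b=1$ or if $\A$ is convex.
\end{proof}

The proposition also shows that convexity can be a consequence of the other axioms.

\begin{corollary}
If $b=1$, the set $\overline\A$ is convex for every procedure. In particular $\Pi_0$ is convex as soon as it is weak* lower semicontinuous.
\end{corollary}

\begin{proof}
By Proposition \ref{convex}, $\overline\A$ is the closure of the convex hull of $\A$. Under lower semicontinuity $\A=\overline\A$, and $\Pi_0(X)=\inf\{x:X-x\in\A\}$.
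\end{proof}

\begin{remark}
Time consistency cannot be omitted. For distinct $R_1,R_2\sim P$, the maps $\min(E_{R_1}(\cdot|\F_\sigma),E_{R_2}(\cdot|\F_\sigma))$ satisfy the other three axioms. They satisfy ii), because $\C$ is a union of two closed half spaces, but not iii).
\end{remark}

\section{No Free Lunch with Bounded Risk}

In this section we replace weak* limits by almost sure limits of bounded sequences.

\begin{definition}
The procedure has No Free Lunch with Bounded Risk for $k$ positions, written NFLBR$_k$, if no sequence in $\K_k$ which is bounded in $\Li$ converges a.s. to a non zero element of $\Li_+$.
\end{definition}

This is implied by No Free Lunch with $k$ positions.

\subsection{Regularity of the ask price}

The following proposition extends the path regularity of \cite{BN,BN2} to non convex procedures. Its first step is the deflator argument used in \cite{KP,IP} to obtain the semimartingale property. We give it because no regularity of paths is known in advance.

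\begin{proposition}\label{cadlag}
Let $\Pi$ be continuous from below and satisfy NFLBR$_1$. For every $X\in\Li$ there is a bounded c\`adl\`ag semimartingale $S^X$ such that $S^X_\sigma=\Pi_\sigma(X)$ for all stopping times $\sigma$. It is a supermartingale under every $R$ satisfying iv).
\end{proposition}

\begin{proof}
We may assume $X\ge1$. Put $U_t=\Pi_t(X)\ge1$.

- First step, a semimartingale. Let $\mathcal W_t$ be the set of non negative variables
$$1+\sum_iH_i(U_{t_{i+1}}-U_{t_i}),\qquad t\le t_0<\dots<t_n\le\infty,\quad H_i\in\Li_+(\F_{t_i}),$$
the empty sum being allowed. Passing to a common subdivision shows that $\mathcal W_t$ is convex and stable under pasting along $\F_t$.

The set $\mathcal W_0$ is bounded in probability. Otherwise there are $\delta>0$ and $W_n\in\mathcal W_0$ with $P(W_n>n+1)\ge\delta$. The claims $Y_n=1\wedge((W_n-1)/n)$ satisfy $Y_n\ge-1/n$ and $E(Y_n)\ge\delta-1/n$. Their convex combinations belong to $\K_1$. Some sequence of forward convex combinations converges a.s., which contradicts NFLBR$_1$.

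By Yan's theorem \cite{Ya}, a convex subset of $L^1_+$ which is bounded in probability is bounded in $L^1(Q)$ for some $Q\sim P$. Take such a $Q$ for $\mathcal W_0$ and put
$$Z_t=\mathop{\rm ess\,sup}_{W\in\mathcal W_t}E_Q(W|\F_t)\ge1.$$
The family on the right is directed upward, and $Z_0<\infty$. If $s<t$ and $W\in\mathcal W_t$, both $W$ and $WU_t/U_s$ belong to $\mathcal W_s$. By monotone convergence, $Z$ and $ZU$ are $Q$-supermartingales.

Take their right limits along the rationals, keeping their values at $\infty$. This gives two c\`adl\`ag $Q$-supermartingales, the first at least $1$. The quotient $S$ of the second by the first is a bounded semimartingale. It satisfies $S_\infty=X$ and, a.s., $S_t=\lim_{q\downarrow t,\,q\in\mathbb Q}U_q$ for all $t<\infty$.

- Second step, identification. Let $\sigma_n=2^{-n}(\lfloor2^n\sigma\rfloor+1)$, with $\sigma_n=\infty$ on $\{\sigma=\infty\}$. By Lemma \ref{basic} a), $\Pi_{\sigma_n}(X)=U_{\sigma_n}$, which tends a.s. to $S_\sigma$. By Lemma \ref{basic} c),
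$$S_\sigma=\Pi_\sigma(S_\sigma)\le\liminf\Pi_\sigma(U_{\sigma_n})=\Pi_\sigma(X).$$
Conversely let $\varepsilon>0$. Let $X_n$ equal $X$ on $\{U_{\sigma_n}\le S_\sigma+\varepsilon\}$ and $S_\sigma$ elsewhere. Then $\Pi_{\sigma_n}(X_n)\le S_\sigma+\varepsilon$, so $\Pi_\sigma(X_n)\le S_\sigma+\varepsilon$. As $X_n\to X$ a.s., we get $\Pi_\sigma(X)\le S_\sigma+\varepsilon$.

The last assertion follows from iv) applied to $\Pi_t(X)$.
\end{proof}

An \emph{elementary set} is a finite union of sets $B\times]s,t]$ with $B\in\F_s$. The monotone class theorem and dominated convergence for stochastic integrals give the following approximation.
\begin{quote}
(E) Given a predictable set $D$ and finitely many semimartingales $S$, there are elementary sets $D_n$ such that $1_{D_n\triangle D}\cdot S\to0$ in the \'Emery topology for each of them.
\end{quote}
Recall that \'Emery convergence implies uniform convergence in probability.

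\begin{lemma}\label{restrict}
Under the hypotheses of Proposition \ref{cadlag}, let $D$ be predictable and suppose that $V=1_D\cdot S^X$ is bounded. Then $V_t-V_s\in\A_{s,t}$ for $s<t$.
\end{lemma}

\begin{proof}
Write $S=S^X$. For a stopping time $\tau$ we have $\Pi_u(S_\tau)=S_{\tau\wedge u}$. This is clear on $\{\tau\le u\}$, and on $\{\tau>u\}$ it follows from $S_\tau=\Pi_{\tau\vee u}(X)$. So the stopped process $S^\tau$ is the ask price process of $S_\tau$.

Choose $D_n$ by (E). Let $\tau_n$ be the first time at which $|1_{D_n}\cdot S|$ exceeds a bound for $|V|$ by more than $1$. The processes $V^n=1_{D_n}\cdot S^{\tau_n}$ satisfy $V^n_t-V^n_s\in\A_{s,t}$ by Lemma \ref{basic} b). They are uniformly bounded because $S$ has bounded jumps, and they tend to $V$ uniformly in probability. Apply Lemma \ref{basic} c) along a subsequence.
\end{proof}

\subsection{Filtrations of finite dimension}

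Part a) of the next lemma is essentially the construction of Davis and Varaiya \cite{DV}. Part b) is a form of the $\sigma$-boundedness theorem of Kramkov and S\^\i rbu \cite[Theorem 3]{KS}.

\begin{lemma}\label{dim}
Assume $d<\infty$.\\
a) Given countably many locally square integrable martingales null at $0$, there are square integrable martingales $M^1,\dots,M^d$ such that each of the former has the form $\sum_ih^i\cdot M^i$.\\
b) Let $Y^n$ be adapted c\`adl\`ag processes tending to $0$ uniformly in probability. After passing to a subsequence, there are predictable sets $D_n$ increasing to $\Omega\times[0,\infty]$ such that $|\Delta Y^n|\le1$ on $D_n$, up to an evanescent set.
\end{lemma}

\begin{proof}
a) By localization we may assume that the given martingales are square integrable. Orthogonalization gives strongly orthogonal martingales $N^j$ such that each given martingale is a finite sum of stochastic integrals with respect to them. Rescale them so that $\Lambda=\sum_j\langle N^j\rangle$ is integrable. Put $\lambda^j=d\langle N^j\rangle/d\Lambda$ and $E_j=\{\lambda^j>0\}$.

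Let $E$ be an intersection of $d+1$ of the sets $E_j$. The corresponding martingales $(1_E/\sqrt{\lambda^j})\cdot N^j$ have the common bracket $1_E\cdot\Lambda$, which must therefore vanish.

Let $E_{j,i}$ be the set of points of $E_j$ which lie in exactly $i$ of the sets $E_1,\dots,E_j$. For fixed $i$ these sets are disjoint. With $M^i=\sum_j1_{E_{j,i}}\cdot N^j$ we obtain $N^j=\sum_{i\le d}1_{E_{j,i}}\cdot M^i$.

b) Pass to a subsequence with $\sum_nP(\sup_t|Y^n_t|>1/2)<\infty$. Let $J_t$ be the largest $n$ with $|\Delta Y^n_t|>1$, and $J_t=0$ if there is none. Almost surely $J$ is finite, and it is non zero at finitely many times only.

For $j\ge1$, the process counting the times at which $J=j$ has a predictable compensator $A^j$. Apply a) to the compensated processes and take jumps. We get
$$1_{\{J=j\}}=\Delta A^j+\sum_ih^{j,i}\Delta M^i=\big(u^j\,|\,(1,\Delta M)\big),$$
where $u^j=(\Delta A^j,h^j)$ is predictable with values in $\R^{d+1}$, and $(\cdot|\cdot)$ is the scalar product.

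Let $\beta$ be the least positive integer such that $u^1,\dots,u^\beta$ span the same subspace as the whole sequence $(u^j)$. The process $\beta$ is finite and predictable. If $J=j>\beta$ at some point, then $(1,\Delta M)$ is orthogonal there to $u^1,\dots,u^\beta$ but not to $u^j$, which is impossible. So $J\le\beta$, and we can take $D_n=\{\beta<n\}$.
\end{proof}

\subsection{The fundamental theorem with $d+1$ positions}

We use Kabanov's form \cite[Theorem 1.2]{Ka} of the theorem of Delbaen and Schachermayer \cite{DS}; see also \cite[Theorem 2.7]{CT}.
\begin{quote}
(K) Let $\mathcal X_1$ be a convex set of semimartingales on a compact time interval, null at $0$, bounded below by $-1$, and closed in the \'Emery topology. Suppose that it contains every process $H\cdot V+H'\cdot V'\ge-1$ with $V,V'\in\mathcal X_1$ and $H,H'\ge0$ bounded, predictable, with $HH'=0$. Let $C$ be the cone of bounded variables dominated by a positive multiple of the terminal value of an element of $\mathcal X_1$. If the norm closure of $C$ meets $\Li_+$ only at $0$, there is $R\sim P$ with $E_R\le0$ on $C$.
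\end{quote}

\begin{theorem}\label{bounded}
Let $k\ge d+1$ be an integer, and let $\Pi$ be a procedure continuous from below, not assumed convex. Then NFLBR$_k$ is equivalent to each of the conditions i), iii) and iv) of Theorem \ref{main}.
\end{theorem}

\begin{proof}
Condition i) implies NFLBR$_k$ by (\ref{incl}). Assume NFLBR$_k$, so that Proposition \ref{cadlag} applies. Let $\mathcal S$ be the \'Emery closure of the set of finite sums
\begin{equation}\label{sum}
H\cdot S=\sum_{l=1}^mH^l\cdot S^l,\qquad S^l=S^{X^l},\quad H^l\ge0\text{ bounded and predictable}.
\end{equation}
It is a convex cone, stable under integration of bounded non negative predictable processes. Let $\mathcal E$ be the set of sums (\ref{sum}) in which $H$ takes finitely many values, has elementary level sets, and has at most $k$ non zero coordinates at each point.

- First step, reduction to $k$ positions. We claim that every $V\in\mathcal S$ is an \'Emery limit of processes $V^n=W^n-A^n$, with $W^n\in\mathcal E$ and $A^n$ increasing and null at $0$.

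It is enough to treat $V=H\cdot S$ as in (\ref{sum}). Each $S^l$ is bounded, hence special, and its local martingale part has bounded jumps. By Lemma \ref{dim} a),
$$S^l=S^l_0+\sum_{i=1}^dh^{l,i}\cdot M^i+a^l\cdot\Lambda,$$
with $\Lambda$ predictable increasing and $a^l$ predictable. At each $(\omega,t)$, maximize $\sum_lw_la^l$ over the $w\in\R^m_+$ such that
$$\sum_lw_l=\sum_lH^l,\qquad\sum_lw_lh^{l,i}=\sum_lH^lh^{l,i}\quad(1\le i\le d).$$
By (LP) there is a maximizing vertex $\tilde H$, with at most $d+1\le k$ non zero coordinates. It can be chosen predictable. Indeed a vertex is determined by its support through Cramer's rule, and we take the first optimal support in a fixed order.

The first equation shows that $\tilde H$ is bounded. The other equations show that $\tilde H\cdot S-V=(\sum_l(\tilde H^l-H^l)a^l)\cdot\Lambda$. This process is increasing because $H$ is feasible.

Finally round the coordinates of $\tilde H$ down to multiples of $1/n$. Using (E), replace the resulting level sets by disjoint elementary sets, and take the value $0$ elsewhere. This shows that $\tilde H\cdot S$ is an \'Emery limit of elements of $\mathcal E$, and proves the claim.

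- Second step, control of the risk. Let $\mathcal L$ be the closure in probability of $\{Y\in\K_k:|Y|\le5\}$. By NFLBR$_k$, $\mathcal L\cap\Li_+=\{0\}$. We claim that
\begin{equation}\label{L}
V\in\mathcal S,\quad V\ge-1,\quad|Y|\le1,\quad Y\le V_\infty\quad\Longrightarrow\quad Y\in\mathcal L.
\end{equation}
Stop $V$ at the first time when $V\ge1$. The hypotheses are preserved, and now $\Delta V\ge-2$. Take $V^n=W^n-A^n$ from the first step, and apply Lemma \ref{dim} b) to $V^n-V$. The processes $\tilde V^n=1_{D_n}\cdot V^n$ satisfy $\Delta\tilde V^n\ge-3$. They tend to $V$ in the \'Emery topology, because
$$\tilde V^n-V=1_{D_n}\cdot(V^n-V)-1_{D_n^c}\cdot V.$$

Write $W^n=\sum_lH^l\cdot S^l$ as in the definition of $\mathcal E$. Let $\tau_n$ be the first time at which $\tilde V^n<-2$ or $\max_l|1_{D_n}\cdot S^l|>c_n$. For large enough constants $c_n$ we have $P(\tau_n<\infty)\to0$. Moreover
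$$-5\le\tilde V^n_{\tau_n}\le(1_{D_n}\cdot W^n)_{\tau_n}=\sum_l\big(H^l\cdot(1_{D_n\cap[0,\tau_n]}\cdot S^l)\big)_\infty.$$
The inner integrals are bounded, so Lemma \ref{restrict} applies to them. There is a deterministic subdivision such that, on each interval $]s,t]$, $H$ is constant on the sets of a finite $\F_s$-partition, with at most $k$ non zero coordinates. By pasting, the last sum has the form of the right side of (\ref{Kk}).

Hence $Y\wedge\tilde V^n_{\tau_n}$ belongs to $\K_k$. It takes values in $[-5,1]$ and tends to $Y$ in probability. This proves (\ref{L}).

- Third step, separation. If $V\in\mathcal S$ is bounded below and $V_\infty\ge0$, then (\ref{L}) applied to a multiple of $V$ gives $V_\infty=0$.

Let now $V\in\mathcal S$ be bounded below with $V_\infty\ge-1$, and put $B=\{V_t<-1\}$. The process $1_{B\times]t,\infty]}\cdot V$ belongs to $\mathcal S$ and is bounded below. Its terminal value is positive on $B$ and zero elsewhere. So $P(B)=0$, and therefore $V\ge-1$.

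The set $\mathcal X_1=\{V\in\mathcal S:V\ge-1\}$ has the structure required in (K). By what precedes and (\ref{L}), every $Y\in C$ with $|Y|\le1$ belongs to $\mathcal L$. So the norm closure of the cone $C$ meets $\Li_+$ only at $0$, and (K) gives a measure $R$. Since $S^X-S^X_0$ is a bounded element of $\mathcal S$, we get $E_R(X)\le\Pi_0(X)$ for all $X$. This is iii).
\end{proof}

By (\ref{star}) we obtain a purely static criterion.

\begin{corollary}\label{static}
Assume $d<\infty$, and let $\Pi$ be star-shaped and continuous from below. Then iv) fails if and only if some bounded sequence
$$\sum_{j=0}^d\lambda_n^jX_n^j,\qquad\lambda_n^j\ge0,\quad\Pi_0(X_n^j)\le0,$$
converges a.s. to a non zero element of $\Li_+$. If $\Pi$ is convex, one term suffices.
\end{corollary}

\section{Optimality of the Results}\label{optimal}

\subsection{The number of positions}

The counterexample below follows the rule of a second price auction among $k+1$ linear prices. Each order is cheaper than at most one of these prices, so one of the prices lies below any $k$ orders. To make the rule time consistent we use a backward equation, as for the $g$-expectations of Peng \cite{Pg} and their extension to general filtrations in \cite{EH}.

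\begin{theorem}\label{sharp}
Let $k\ge1$ be an integer.\\
a) If $k\le d$, there is a positively homogeneous procedure, continuous from above and from below, which satisfies NFLBR$_k$ but not iii).\\
b) If $k<b$, there is such a procedure which has No Free Lunch with $k$ positions.\\
In both cases some sum of $k+1$ claims of price $0$ is non negative and non zero.
\end{theorem}

\begin{proof}
- First step, a bounded martingale. We construct a bounded $\R^k$-valued martingale $N$, null at $0$, such that
$$|\Delta N|\le1,\qquad\langle N^i,N^j\rangle=\delta_{ij}\Lambda,\qquad\Lambda_\infty\le1,\qquad\Lambda\neq0.$$

In case b), some atom $B$ of some $\F_{t-}$ is partitioned into $k+1$ non null events of $\F_t$. Consider the centered functions which vanish outside $B$ and are constant on these events. Let $e=(e^1,\dots,e^k)$ be a basis of this space which is orthonormal for $P(\cdot|B)$. We take $N=ae1_{[t,\infty]}$ with $a>0$ small.

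In case a), let $M^1,\dots,M^k$ be strongly orthogonal with a common bracket $\Lambda^0\ne0$. Choose bounded martingales $L^i$, null at $0$, close to the $M^i$ in $L^2$. Write $L=\phi\cdot M+L'$ with $L'$ strongly orthogonal to $M$. The quantity $E\int|\phi-I|^2d\Lambda^0$ is then small, so the matrix $\phi$ is invertible on a set which is not null for $dP\,d\Lambda^0$.

Let $c$ be the density of the matrix $(\langle L^i,L^j\rangle)$ with respect to $\Lambda^1=\Lambda^0+\sum_i\langle L^i\rangle$. We have $c\ge\phi\phi^Td\Lambda^0/d\Lambda^1$. So $c\ge\varepsilon I$ for some $\varepsilon>0$ on a predictable set $E$ with $1_E\cdot\Lambda^1\neq0$. The martingale $(1_Ec^{-1/2})\cdot L$ has brackets $\delta_{ij}1_E\cdot\Lambda^1$. It has bounded jumps, hence so do its brackets. We obtain $N$ by stopping when it or its bracket reaches a high level, and multiplying by a small constant.

- Second step, a family of measures. For a predictable $\R^k$-valued $\theta$ with $|\theta|\le1/4$, let $Z^\theta>0$ be the stochastic exponential of $\theta\cdot N$. After localization, Doob's inequality gives
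$$E((Z^\theta_\infty)^2)\le1+\tfrac1{16}E(\sup_t(Z^\theta_t)^2)\le1+\tfrac14E((Z^\theta_\infty)^2).$$
Also $\log Z^\theta_\infty\ge(\theta\cdot N)_\infty-[\theta\cdot N]_\infty$. Hence $Z^\theta_\infty$ is the density of a probability measure $Q^\theta\sim P$, and
\begin{equation}\label{Z}
E((Z^\theta_\infty)^2)\le4/3,\qquad E((\log Z^\theta_\infty)^-)\le1.
\end{equation}

For $\xi\in L^2$, let $z(\xi)\cdot N$ be the projection of the martingale $E(\xi|\F_t)$ on the stochastic integrals of $N$. Then $E\int|z(\xi)|^2d\Lambda\le E(\xi^2)$. By Girsanov's theorem,
\begin{equation}\label{Gir}
E(\xi|\F_t)-\int_0^t(\theta|z(\xi))\,d\Lambda
\end{equation}
is a local $Q^\theta$-martingale. Its supremum belongs to $L^2(P)\subset L^1(Q^\theta)$, so it is a $Q^\theta$-martingale.

- Third step, the procedure. Let $v_0,\dots,v_k\in\R^k$ be the vertices of a regular simplex with $\sum_jv_j=0$ and $|v_j|=1/4$. Let $f(z)$ be the second largest, counted with multiplicity, of the numbers $(v_0|z),\dots,(v_k|z)$. The function $f$ is positively homogeneous and $1/4$-Lipschitz, and $f(v_j)=-1/(16k)$.

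For $X\in\Li$, the map $\xi\mapsto X+\int_0^\infty f(z(\xi))\,d\Lambda$ is a contraction of $L^2$, because $\Lambda_\infty\le1$. Let $\xi^X$ be its fixed point, put $z^X=z(\xi^X)$, and define
$$\Pi_\sigma(X)=E(\xi^X|\F_\sigma)-\int_0^\sigma f(z^X)\,d\Lambda.$$
Then $\Pi_\infty(X)=X$ and $\Pi_\sigma(0)=0$. Given $X$ and $X'$, we can write $f(z^X)-f(z^{X'})=(\theta|z^X-z^{X'})$ with $\theta$ predictable and $|\theta|\le1/4$. From (\ref{Gir}) we get
\begin{equation}\label{lin}
\Pi_\sigma(X)-\Pi_\sigma(X')=E_{Q^\theta}(X-X'|\F_\sigma)\quad\text{for all }\sigma.
\end{equation}
This gives boundedness, monotonicity and translation invariance. For $X'=\Pi_\sigma(X)$, the martingale (\ref{lin}) vanishes at $\sigma$, hence at every $\nu\le\sigma$. This is time consistency.

The fixed point is positively homogeneous in $X$ and depends continuously on $X$ in $L^2$. So $\Pi$ is positively homogeneous, and continuous from above and from below.

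The claim $X^j=(v_j|N_\infty)+\Lambda_\infty/(16k)$ has fixed point $(v_j|N_\infty)$, so $\Pi_0(X^j)=0$. The sum $\sum_jX^j=(k+1)\Lambda_\infty/(16k)$ is non negative and non zero. Thus iii) fails.

- Fourth step, absence of free lunch. For each $z$, at most one index $a$ satisfies $(v_a|z)>f(z)$. Let $Y\in\K_k$ be as in (\ref{Kk}). At each point of $\Omega\times]t_i,t_{i+1}]$, let $\theta$ be the first of the $k+1$ vectors $v_a$ such that
$$(v_a|z^{X_i^j})\le f(z^{X_i^j})\quad\text{for }j=1,\dots,k.$$
By (\ref{Gir}), each process $\Pi_t(X_i^j)$ is a $Q^\theta$-supermartingale on $[t_i,t_{i+1}]$. So $E_{Q^\theta}(X_i^j|\F_{t_i})\le0$, and $E_{Q^\theta}(Y)\le0$.

Suppose that a bounded sequence $Y_n\in\K_k$ tends a.s. to $Y\ge0$, and let $Z_n$ be the corresponding densities. Then $E(Z_nY)\le\|Z_n\|_2\|Y-Y_n\|_2\to0$. So $Z_n\to0$ in probability on $\{Y>0\}$. The second bound in (\ref{Z}) forces $Y=0$. This proves NFLBR$_k$.

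In case b), $Q^\theta$ depends only on the restriction of $\theta_t$ to $B$. This restriction is constant, since $\theta_t$ is $\F_{t-}$-measurable. So $\K_k$ lies in the union of the $k+1$ half spaces $\{E_{Q^{v_a}}\le0\}$. This union is weak* closed and meets $\Li_+$ only at $0$.
\end{proof}

\begin{remark}\label{spread}
Requiring the bid to lie below the ask does not lower the numbers $b$ and $d+1$. For $k\ge2$, the fourth step applied to $X$ and $-X$ shows that $\Pi_t(X)+\Pi_t(-X)$ is a $Q^\theta$-supermartingale with terminal value $0$, hence non negative.

For $k=1$, give up homogeneity and take $f(z)=\frac14\sin z$. The construction and the fourth step are unchanged. The bid equals the ask, since $f$ is odd. The claims $X^z=zN_\infty-f(z)\Lambda_\infty$ have price $0$, and $2X^{-\pi/2}+X^\pi=\Lambda_\infty/2$, so iii) fails.
\end{remark}

Combining Theorems \ref{main}, \ref{bounded} and \ref{sharp}, we obtain three characterizations.

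\begin{corollary}\label{char}
Fix the filtration and an integer $k\ge1$.\\
1. No Static Free Lunch is equivalent to iv) for all procedures if and only if $b=1$.\\
2. No Free Lunch with $k$ positions is equivalent to iv) for all procedures if and only if $k\ge b$.\\
3. NFLBR$_k$ is equivalent to iv) for all procedures continuous from below if and only if $k\ge d+1$.
\end{corollary}

\subsection{The other hypotheses}

One might hope to place all orders at time $0$ without star-shapedness, to replace bounded risk by vanishing risk, or to remove continuity from Theorem \ref{bounded}. None of this is possible. The last example is in the spirit of those on simple integrands in \cite[Section 7]{DS}.

\begin{proposition}
There are procedures which fail iii), on filtrations with $d=1$ and $b\le2$, of each of the following kinds:\\
a) continuous from below, with $\overline{\C+\dots+\C}\cap\Li_+=\{0\}$ for every fixed number of terms;\\
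b) convex and continuous from below, with the norm closure of $\C$ meeting $\Li_+$ only at $0$;\\
c) sublinear and satisfying NFLBR$_k$ for every $k$.
\end{proposition}

\begin{proof}
We use the filtration generated by the indicators $1_{\{T\le t\}}$ of a finite random time $T>0$, so that claims are functions of $T$. It has $d=1$ and $b\le2$. Every stopping time $\sigma$ satisfies $\sigma\wedge T=t\wedge T$ for some constant $t$, and then $\F_\sigma=\F_t$ (see \cite{CM}). So it is enough to define $\Pi_t$.

Let $S$ be a bounded adapted process of finite variation, constant after $T$. Let $\mathcal H$ be a set of deterministic integrands which contains $0$ and is stable under concatenation. Put $\Pi_t(X)=X$ on $\{T\le t\}$, and on $\{T>t\}$ put
$$\Pi_t(X)=\inf\Big\{x:X\le x+\int_{]t,\infty[}H\,dS\text{ on }\{T>t\}\text{ for some }H\in\mathcal H\Big\}.$$
If $\Pi_t(0)=0$ for all $t$, this is a procedure, time consistency coming from concatenation.

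- For a) and b), let $T$ take every positive integer value with positive probability, and no other value. Put $q_n=2^{-n}$, $\varepsilon_n=2^{-n^2}$,
$$\xi_n=\varepsilon_n(1_{\{T=n\}}-q_n1_{\{T\ge n\}}),\qquad S_t=\sum_{n\le t}\xi_n.$$
Let $\mathcal H$ be $\{0,1\}^{\mathbb N}$ in case a) and $[0,1]^{\mathbb N}$ in case b). A gain is at most $\varepsilon_n$ on $\{T=n\}$, so $\Pi_t(0)=0$. Compactness of $\mathcal H$ shows that the infimum is attained and that $\Pi$ is continuous from below.

A measure $R$ as in iii) would satisfy $E_R(\xi_n)\le0$, that is $R(T>n)\ge(1-q_n)R(T\ge n)$. This is impossible, because $\prod(1-q_n)>0$ and $T$ is finite.

In case a), a sum $Y$ of $k$ elements of $\C$ is dominated by $G=\sum w_n\xi_n$, where $w\ge0$ takes at most $2^k$ values. We have $G(n)=w_n\varepsilon_n-\sum_{i\le n}q_iw_i\varepsilon_i$. Given $j$, some $n\in\,]j,j+2^k]$ satisfies $w_n\le w_{n-1}$. Since $\varepsilon_n\le q_{n-1}\varepsilon_{n-1}/2$, we get $G(n)\le-\frac12q_jw_j\varepsilon_j\le-\frac12q_jG(j)$. Hence
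$$\min_{j<n\le j+2^k}Y(n)+\tfrac12q_jY(j)\le0\quad\text{for all }j.$$
These conditions are weak* closed, and they force a non negative $Y$ to vanish.

In case b), put $p_n=q_n\prod_{i<n}(1-q_i)$ and
$$\mu(X)=\sum_np_nX(n)+\Big(1-\sum_np_n\Big)\limsup_nX(n).$$
The functional $\mu$ is monotone, norm continuous, and linear on convergent sequences. It vanishes at each $\xi_n$, so $\mu\le0$ on the norm closure of $\C$. It is positive on $\Li_+\setminus\{0\}$.

- For c), let $T$ be uniform on $]0,1[$. Partition $]0,1[$ into three Borel sets, each of positive measure in every interval. Let $\varphi(u)$ equal $1$, $-1$ and $1-u$ on them respectively. Put $S_t=\varphi(T)1_{\{T\le t\}}-\int_0^{t\wedge T}\varphi(u)\,du$, and let $\mathcal H$ be the set of real step functions. The gain of $H$ on $\{T=u\}$ is $G(u)=w(u)+H(u)\varphi(u)$, where $w(u)=-\int_0^uH\varphi$. Differentiation shows that
\begin{equation}\label{w}
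e^{-t}w(t)=-\int_0^te^{-u}G(u)\,du.
\end{equation}
Suppose $G\ge-c$. Then $w\le ec$ by (\ref{w}). Since $\varphi$ takes both values $\pm1$ on non null subsets of every interval, we get $|H|\le w+c\le4c$ a.e. So $|G(u)-w(1)|\le8c(1-u)$ a.e. on the third set.

Let now $Y_n\le G_n$ be a bounded sequence tending a.s. to $Y\ge0$. The last estimate gives $\liminf w_n(1)\ge0$. Then (\ref{w}) at $t=1$ gives $\int_0^1e^{-u}Y(u)\,du\le0$, so $Y=0$. In particular $\Pi_t(0)=0$. The procedure is sublinear, so $\K_k=\A$. For $X\in\A$ the claim $X-1/n$ is dominated by a gain, and NFLBR$_k$ follows.

Finally let $\rho$ be the density of $T$ under a measure satisfying iii). Then $\int_0^1\rho\, G=0$ for all $H$. Since $\varphi$ does not vanish, this means $\rho(u)=\int_u^1\rho$ a.e. It forces $\rho=0$, a contradiction.
\end{proof}

\section{Conclusion}

For a time consistent pricing procedure, the role of convexity in the fundamental theorem depends only on the filtration. When no atom is split, the four conditions of \cite{BN} are equivalent without convexity or continuity. Otherwise convexity can be replaced by allowing $b$ simultaneous positions, and no smaller number works.

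If free lunches are required to be almost sure limits with bounded risk, the exact number for procedures continuous from below is $d+1$. In an $n$-dimensional Brownian market, one order therefore suffices in the weak* sense, while $n+1$ positions are necessary and sufficient in the almost sure sense. Under continuity from below, either condition makes all ask prices c\`adl\`ag supermartingales under one equivalent probability measure.

\end{document}
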